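\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Lb}{\mathbb L}
\newcommand{\W}{\mathbb W}
\newcommand{\Db}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\mathrm e}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof for the Blackstock--Crighton equation]
{A short proof of optimal regularity and exponential stability for the Blackstock--Crighton equation in $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Blackstock--Crighton equation describes sound of finite amplitude in a viscous, heat-conducting fluid. Brunnhuber and Meyer proved that its inhomogeneous Dirichlet problem is globally well-posed and exponentially stable for small data in the optimal $L_p$ trace spaces. We give a short proof of this theorem. The only maximal regularity result it uses is the classical one for the heat equation, at the lowest level of regularity. The proof also removes their restriction $p>n/3$ and gives uniqueness in the whole solution space.

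The same argument proves their local theorem for Neumann conditions. We show that their global Neumann statement for data of zero mean cannot hold as formulated, and we prove a substitute.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

At the intensities used in medical and industrial ultrasound, the linear wave equation no longer describes the propagation of sound. A model that accounts for nonlinearity, viscosity and heat conduction goes back to Blackstock \cite{Bla63} and Crighton \cite{Cri79}. In the form studied in \cite{BrKa14,Bru16,BrMe16}, it is the equation
\begin{equation}\label{eq:BC}
\B u:=(a\Delta-\partial_t)(u_{tt}-b\Delta u_t-c^2\Delta u)=\big(k(u_t)^2+s|\nabla u|^2\big)_{tt}
\end{equation}
for the velocity potential $u$. The constants $a,b,c,k$ are positive. The value $s=1$ gives the Kuznetsov variant and $s=0$ the Westervelt variant.

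For homogeneous Dirichlet conditions in at most three dimensions, small global solutions were obtained by energy methods in \cite{BrKa14,Bru16}. Brunnhuber and Meyer \cite{BrMe16} developed the $L_p$-theory with inhomogeneous boundary data in every dimension. They built on the work of Meyer and Wilke \cite{MeWi11,MeWi13} on the Westervelt and Kuznetsov equations. Later papers treat time-periodic solutions \cite{CeKy17,LiMu23} and an abstract formulation by resolvent families \cite{GLP21}. We know of no other proof of the optimal result of \cite{BrMe16} for the initial boundary value problem.

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$. We study \eqref{eq:BC} in $J\times\Omega$, where $J=\R_+$ or $J=(0,T)$, with one of the two sets of conditions
\begin{align}
(u,\Delta u)&=(g,h)\ \text{ on }J\times\Gamma, & (u,u_t,u_{tt})|_{t=0}&=(u_0,u_1,u_2),\label{eq:D}\\
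(\partial_\nu u,\partial_\nu\Delta u)&=(g,h)\ \text{ on }J\times\Gamma, & (u,u_t,u_{tt})|_{t=0}&=(u_0,u_1,u_2).\label{eq:N}
\end{align}

Our aim is a simpler proof of the main theorem of \cite{BrMe16}, global well-posedness of the Dirichlet problem, and of the resulting exponential stability. These are Theorems 3.6 and 3.7 there; all our references to that paper are to the arXiv version of June 2015. Theorems \ref{thm:main} and \ref{thm:decay} below have the same spaces, compatibility conditions, decay rates and analytic dependence. They require $p>(n+2)/4$ in place of $p>\max\{(n+2)/4,n/3\}$, which is a weaker hypothesis for $n\ge7$. We also prove uniqueness among all solutions of the stated regularity, whereas the implicit function theorem gives it only among small ones.

As in \cite{BrMe16}, we split the linear problem into a damped wave equation for $w=a\Delta u-u_t$ and a heat equation for $u$, and then invert the nonlinear problem near zero. Each of the three steps is carried out differently.
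\begin{enumerate}
\item For the damped wave equation, \cite{BrMe16} relies on \cite{MeWi11,MeWi13}. In addition it proves maximal regularity for a $3\times3$ operator matrix, which involves the domain of $\Delta^2$ and interpolation with boundary conditions. We use the unknown $y=w_t+(c^2/b)w$. It turns the damped wave equation into a heat equation and an ordinary differential equation, coupled by a constant matrix. One short lemma then gives existence, uniqueness and the decay rate.
\item To recover $u$ from $w$, \cite[Appendices B and C]{BrMe16} proves a higher regularity theorem for the heat equation, constructing right inverses of higher-order temporal and normal traces on the way. We observe that $(g_{tt},u_2)$ are data of the \emph{ordinary} heat problem. So we solve for $u_{tt}$ and integrate twice.
\item For the nonlinearity, one product inequality at fixed time replaces several chains of fractional space-time embeddings.
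\end{enumerate}

These devices have precedents. The substitution in (1) is familiar from the Moore--Gibson--Thompson equation \cite{KLM11} and is used for viscous wave equations in \cite{BoWi26}. The spectral bound that it leads to was found in \cite{MeWi11}. Combining shifted maximal regularity with decay of the semigroup is Dore's argument \cite{Dor93}. Differentiating in time and then using elliptic regularity is the textbook route to parabolic regularity \cite[Section 7.1]{Eva10}. Integrating from $t=\infty$ and identifying the initial value by elliptic uniqueness is taken from \cite[Section 3]{MeWi13}; see also \cite[Lemma 2.5]{BrMe16}. Our contribution is to combine them so that no higher-order parabolic theory is needed.

Section \ref{sec:pre} states the classical results we use and treats the damped wave equation. Section \ref{sec:D} proves the main theorem. Section \ref{sec:N}, which is not needed for it, deals with Neumann conditions. There we reprove the local result \cite[Theorem 4.8]{BrMe16}, show that the global statement \cite[Theorem 4.9]{BrMe16} fails for all non-zero data, and give a corrected version.

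\section{Preliminaries}\label{sec:pre}

Throughout, $1<p<\infty$ and $\omega>0$. Functions are real-valued, and spectra refer to complexifications. The boundary operator $\gamma$ and the number $\theta$ are
\[
\gamma=\cdot\,|_\Gamma,\quad \theta=1-\tfrac1{2p}\quad\text{(Dirichlet)},\qquad
\gamma=\partial_\nu,\quad \theta=\tfrac12-\tfrac1{2p}\quad\text{(Neumann)}.
\]
We always assume $\theta\ne1/p$, that is, $p\ne3/2$ or $p\ne3$, respectively. The inequality $\theta>1/p$ means $p>3/2$ or $p>3$, respectively.

\subsection{Function spaces, operators, embeddings and traces}

We abbreviate the Sobolev--Slobodeckij spaces by $W^\sigma=W_p^\sigma(\Omega)$ and $W^\sigma_\Gamma=W^\sigma_p(\Gamma)$, so that $W^0=L_p(\Omega)$. The exponential weight is built into the notation: for a Banach space $X$ let
\[
\W^r(X)=\{u:\e^{\omega t}u\in W^r_p(\R_+;X)\},\qquad \Lb(X)=\W^0(X),\qquad \Lb=\Lb(W^0),
\]
and put
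\[
\Hb=\W^1(W^0)\cap\Lb(W^2),\qquad
\Hb_\Gamma=\W^\theta(W^0_\Gamma)\cap\Lb(W^{2\theta}_\Gamma),\qquad
\E=\W^3(W^0)\cap\W^1(W^4).
\]
Thus $\E$ is the solution space $\e^{-\omega}\E_u$ of \cite{BrMe16}. We have $u\in\W^{r+1}(X)$ if and only if $u,u_t\in\W^r(X)$. Functions in $\W^1(X)$ are continuous and $O(\e^{-\omega t})$. Since $\omega>0$, Young's inequality shows that
\begin{equation}\label{eq:I}
\partial_t\colon\W^1(X)\to\Lb(X)\quad\text{is an isomorphism, with inverse}\quad (Iv)(t)=-\int_t^\infty v(\tau)\,d\tau .
\end{equation}

By \cite[Theorem III.4.10.2]{Ama95}, every $v\in\Hb$ is continuous with values in $W^{2-2/p}$, and
\begin{equation}\label{eq:sup}
\sup_{t\ge0}\e^{\omega t}\|v(t)\|_{W^{2-2/p}}\le C\|v\|_{\Hb}.
\end{equation}
We need two standard mixed derivative embeddings:
\begin{equation}\label{eq:mixed}
\W^2(W^0)\cap\Lb(W^4)\hookrightarrow\W^1(W^2),\qquad
\W^{1+\theta}(W^0_\Gamma)\cap\Lb(W^{2+2\theta}_\Gamma)\hookrightarrow\W^1(W^{2\theta}_\Gamma).
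\end{equation}
After extension to $\R^{1+n}$, the first is Marcinkiewicz's multiplier theorem for $\tau\xi^\alpha/(1+\tau^2+|\xi|^4)$, $|\alpha|\le2$. The second is a case of \cite[Proposition 3.2]{MeSc12}. We also use
\begin{equation}\label{eq:prod}
\|\phi\psi\|_{W^0}\le C\|\phi\|_{W^\sigma}\|\psi\|_{W^\tau}\qquad\text{if }\sigma,\tau\ge0\text{ and }\sigma+\tau>n/p.
\end{equation}
This follows from H\"older's inequality with exponents $p(\sigma+\tau)/\tau$ and $p(\sigma+\tau)/\sigma$, and Sobolev's embedding.

The Dirichlet Laplacian $\Delta_D$, with domain $\{\phi\in W^2:\phi|_\Gamma=0\}$, generates an analytic semigroup on $W^0$. Its spectrum lies in $(-\infty,-\lambda_D]$, where $\lambda_D>0$ is the first eigenvalue of $-\Delta_D$. In the Dirichlet case, moreover,
\begin{equation}\label{eq:ell}
(\Delta,\gamma)\colon W^{2+m}\to W^m\times W_\Gamma^{2\theta+m}\quad\text{is an isomorphism for }m=0,2.
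\end{equation}
See \cite[Section 3.1]{Lun95} and \cite[Chapter 2]{Gri85}, which also cover the Neumann problem.

\subsection{Maximal \texorpdfstring{$L_p$}{Lp}-regularity}

Call a pair $(G,v_0)$ \emph{admissible} if $G\in\Hb_\Gamma$, $v_0\in W^{2-2/p}$ and, in case $\theta>1/p$, also $G(0)=\gamma v_0$. The following is the classical theorem on the heat equation, valid for both boundary operators. The weight $\e^{\omega t}$ only shifts $\mu$.

\begin{theorem}[{\cite[Theorem 6.3.2]{PrSi16}; see also \cite{DHP07}}]\label{thm:heat}
Let $d>0$ and let $\mu$ be sufficiently large. Then $v\mapsto(v_t+\mu v-d\Delta v,\gamma v,v(0))$ is an isomorphism from $\Hb$ onto the space of all $(F,G,v_0)$ with $F\in\Lb$ and $(G,v_0)$ admissible.
\end{theorem}

Let $A$ generate an analytic $C_0$-semigroup on $X$. The \emph{mild solution} of $U'=AU+F$, $U(0)=x$, is $U(t)=\e^{tA}x+\int_0^t\e^{(t-\tau)A}F(\tau)\,d\tau$. We use three textbook facts \cite[Sections III.1, IV.3 and VI.7]{EnNa00}.
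\begin{itemize}
\item[(S1)] A solution in $W^1_p(0,T;X)\cap L_p(0,T;D(A))$ equals the mild solution on $(0,T)$.
\item[(S2)] If $B$ is bounded, then $A+B$ generates an analytic semigroup. The mild solution $U$ for $A+B$ with forcing $F$ is the mild solution for $A$ with forcing $BU+F$.
\item[(S3)] If $\sup\operatorname{Re}\sigma(A)<-\omega$, then $\|\e^{tA}\|\le C\e^{-\omega't}$ for some $\omega'>\omega$. By Young's inequality, $U\in\Lb(X)$ whenever $F\in\Lb(X)$.
\end{itemize}

\subsection{Optimal regularity results}

From here to the end of Section \ref{sec:D}, $\gamma$ is the Dirichlet trace. The first lemma is well known (cf.\ \cite[Proposition 8]{LPS06}); we include its derivation from Theorem \ref{thm:heat}.

\begin{lemma}\label{lem:heat}
Let $\omega<d\lambda_D$, let $F\in\Lb$ and let $(G,v_0)$ be admissible. Then there is $v\in\Hb$ with $v_t-d\Delta v=F$, $\gamma v=G$ and $v(0)=v_0$.
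\end{lemma}

\begin{proof}
Let $v^*\in\Hb$ be the solution given by Theorem \ref{thm:heat} for these data. Let $\eta$ be the mild solution of $\eta'=d\Delta_D\eta+\mu v^*$, $\eta(0)=0$. By (S3), $\eta\in\Lb$. By (S2), $\eta$ is also the mild solution for $d\Delta_D-\mu$ with forcing $\mu(\eta+v^*)\in\Lb$. Hence $\eta\in\Hb$ and $\gamma\eta=0$ by Theorem \ref{thm:heat} and (S1). Take $v=v^*+\eta$.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $\omega<\min\{b\lambda_D/2,c^2/b\}$. Suppose that $f\in\Lb$, $G\in\Hb_\Gamma$, the pair $(G_t,w_1)$ is admissible, and $w_0\in W^2$ satisfies $\gamma w_0=G(0)$. Then
\begin{equation}\label{eq:wave}
w_{tt}-b\Delta w_t-c^2\Delta w=f,\qquad \gamma w=G,\qquad (w,w_t)(0)=(w_0,w_1)
\end{equation}
has a solution with $w,w_t\in\Hb$. If $w_0=w_1=0$ and $f,G$ vanish on $(0,T)$, then every such solution vanishes on $(0,T)$.
\end{lemma}

\begin{proof}
Put $\kappa=c^2/b$. In terms of $y=w_t+\kappa w$, the differential equation is equivalent to
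\begin{equation}\label{eq:sys}
w_t=-\kappa w+y,\qquad y_t=b\Delta y+\kappa y-\kappa^2w+f.
\end{equation}
By (S2), the operator
\[
M=\begin{pmatrix}-\kappa&0\\0&b\Delta_D\end{pmatrix}+\begin{pmatrix}0&1\\-\kappa^2&\kappa\end{pmatrix}
\]
generates an analytic semigroup on $W^0\times W^0$. The last assertion of the lemma is (S1) applied to $(w,y)$.

For $z\ne-\kappa$, eliminating the first component shows that $z-M$ is invertible whenever $z^2/(z+\kappa)-b\Delta_D$ is. So every $z\in\sigma(M)\setminus\{-\kappa\}$ satisfies $z^2+b\lambda(z+\kappa)=0$ for some $\lambda\ge\lambda_D$. A real root has $z+\kappa\le0$, and a non-real root has real part $-b\lambda/2$. Hence $\sup\operatorname{Re}\sigma(M)<-\omega$.

By Lemma \ref{lem:heat} there is $y^*\in\Hb$ with
\[
y^*_t-b\Delta y^*=f,\qquad \gamma y^*=G_t+\kappa G,\qquad y^*(0)=w_1+\kappa w_0 .
\]
Let $(w,\eta)$ be the mild solution for $M$ with forcing $(y^*,\kappa y^*)$ and initial value $(w_0,0)$, and put $y=y^*+\eta$. By (S3), $w,y\in\Lb$. By (S2),
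\[
w(t)=\e^{-\kappa t}w_0+\int_0^t\e^{-\kappa(t-\tau)}y(\tau)\,d\tau,\qquad
\eta(t)=\int_0^t\e^{(t-\tau)b\Delta_D}(\kappa y-\kappa^2w)(\tau)\,d\tau .
\]
The second formula, Lemma \ref{lem:heat} and (S1) give $\eta\in\Hb$ and $\gamma\eta=0$. Thus $y\in\Hb$ and \eqref{eq:sys} holds. Since $\omega<\kappa$, the first formula gives $w\in\W^1(W^2)\subset\Hb$. Then $w_t=y-\kappa w\in\Hb$ and $w_t(0)=w_1$. Finally, $\phi=\gamma w-G$ solves $\phi_t+\kappa\phi=0$ with $\phi(0)=0$, so $\gamma w=G$.
\end{proof}

\subsection{Analysis in Banach spaces}\label{ssec:ift}

We use the analytic inverse function theorem \cite[\S15]{Dei85}. Let $\Phi$ be an analytic map between Banach spaces such that $\Phi(0)=0$ and $\Phi'(0)$ is an isomorphism. Then $\Phi$ maps a neighborhood of $0$ bijectively onto a ball about $0$, and the inverse is analytic and Lipschitz continuous. Our $\Phi$ will be a continuous polynomial of degree two.

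\section{The Dirichlet boundary value problem}\label{sec:D}

Let $\Db$ be the Banach space of all data $\delta=(g,h,u_0,u_1,u_2)$ with the regularity
\begin{equation}\label{eq:reg}
\begin{gathered}
g\in\W^{2+\theta}(W^0_\Gamma)\cap\W^1(W_\Gamma^{2+2\theta}),\qquad
h\in\W^{1+\theta}(W^0_\Gamma)\cap\W^1(W_\Gamma^{2\theta}),\\
u_0\in W^4,\qquad u_1\in W^{4-2/p},\qquad u_2\in W^{2-2/p},
\end{gathered}
\end{equation}
that satisfy the compatibility conditions
\begin{equation}\label{eq:comp}
\begin{gathered}
\gamma u_0=g(0),\qquad \gamma u_1=g_t(0),\qquad \gamma\Delta u_0=h(0),\\
\text{and, if }\theta>1/p,\qquad \gamma u_2=g_{tt}(0),\qquad\gamma\Delta u_1=h_t(0).
\end{gathered}
\end{equation}
Its norm is the sum of the norms in \eqref{eq:reg}. With $\theta=1-1/(2p)$, these are exactly the conditions of \cite[Theorem 3.6]{BrMe16}. We write
\[
\tr u=\big(\gamma u,\gamma\Delta u,u(0),u_t(0),u_{tt}(0)\big),\qquad
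\omega_D=\min\{a\lambda_D,\,b\lambda_D/2,\,c^2/b\}.
\]

\subsection{Maximal \texorpdfstring{$L_p$}{Lp}-regularity for the linearized equation}

\begin{proposition}\label{prop:lin}
Let $p\ne3/2$ and $0<\omega<\omega_D$. Then $(\B,\tr)\colon\E\to\Lb\times\Db$ is an isomorphism. Moreover, if $u\in\E$ has zero initial data and $\B u$, $\gamma u$, $\gamma\Delta u$ vanish on $(0,T)$, then $u=0$ on $(0,T)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Necessity.} By \eqref{eq:mixed}, applied to $u$ and $u_t$, we have $\E\hookrightarrow\W^2(W^2)$. Therefore
\begin{equation}\label{eq:inH}
u\mapsto u_{tt},\ \partial_x^\alpha u,\ \partial_x^\alpha u_t\quad(|\alpha|\le2)\qquad\text{are bounded maps }\E\to\Hb .
\end{equation}
In particular $\B\colon\E\to\Lb$ is bounded. By Theorem \ref{thm:heat}, the boundary and initial values of each function in \eqref{eq:inH} form an admissible pair. Together with $u\in\W^1(W^4)$, this gives \eqref{eq:reg} for $\tr u$, with bounds, and the second line of \eqref{eq:comp}. The first line holds because $u$, $u_t$ and $\Delta u$ are continuous with values in $W^2$.

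\emph{Step 2: Uniqueness.} Let $u$ be as in the last assertion. Then $w=a\Delta u-u_t$ satisfies $w,w_t\in\Hb$ and solves \eqref{eq:wave} with zero data on $(0,T)$. By Lemma \ref{lem:wave}, $w=0$ there. So $u_t=a\Delta_Du$ on $(0,T)$ and $u(0)=0$, and (S1) gives $u=0$ on $(0,T)$.

\emph{Step 3: Existence.} Let $f\in\Lb$ and $\delta\in\Db$. By \eqref{eq:mixed}, applied to $g_t$, we have $g_{tt}\in\Hb_\Gamma$. So the pairs $(g_{tt},u_2)$ and $(h_t,\Delta u_1)$ are admissible, and Lemma \ref{lem:wave} provides a solution $w$ of \eqref{eq:wave} for
\[
G=ah-g_t,\qquad w_0=a\Delta u_0-u_1,\qquad w_1=a\Delta u_1-u_2 .
\]
Since $w_{tt}\in\Lb$, Lemma \ref{lem:heat} provides $v\in\Hb$ with
\[
a\Delta v-v_t=w_{tt},\qquad \gamma v=g_{tt},\qquad v(0)=u_2 .
\]
Define $u=I^2v\in\W^3(W^0)\cap\W^2(W^2)$. Applying $I^2$ to the first two equations, we obtain from \eqref{eq:I}
\begin{equation}\label{eq:u}
a\Delta u=w+u_t,\qquad \gamma u=g .
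\end{equation}
The right-hand sides belong to $\W^1(W^2)$ and $\W^1(W_\Gamma^{2+2\theta})$. Hence $u\in\W^1(W^4)$ by \eqref{eq:ell}, that is, $u\in\E$. The two factors of $\B$ commute, so $\B u=f$. Also $a\gamma\Delta u=G+g_t=ah$ and $u_{tt}(0)=u_2$.

Differentiating \eqref{eq:u} at $t=0$ gives
\[
a\Delta u_t(0)=w_1+u_2=a\Delta u_1,\qquad \gamma u_t(0)=g_t(0)=\gamma u_1,
\]
so $u_t(0)=u_1$ by \eqref{eq:ell}. Now \eqref{eq:u} at $t=0$ gives $a\Delta u(0)=w_0+u_1=a\Delta u_0$ and $\gamma u(0)=\gamma u_0$, so $u(0)=u_0$. Thus $(\B,\tr)$ is bounded and bijective, and hence an isomorphism.
\end{proof}

\subsection{Global well-posedness and exponential stability}

For $u\in\E$ and $0\le T\le\infty$ put
\begin{gather*}
|u|_0=\|u\|_{W^4}+\|u_t\|_{W^{4-2/p}}+\|u_{tt}\|_{W^{2-2/p}},\qquad
|u|_1=\|u_t\|_{W^4}+\|u_{tt}\|_{W^2}+\|u_{ttt}\|_{W^0},\\
[u]_T=\sup_{0\le t\le T}\e^{\omega t}|u|_0(t)+\big\|\e^{\omega t}|u|_1\big\|_{L_p(0,T)} .
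\end{gather*}
Here $|u|_0$ and $|u|_1$ are functions of $t$. By \eqref{eq:sup}, \eqref{eq:inH} and $u\in\W^1(W^4)$, the function $T\mapsto[u]_T$ is continuous and
\begin{equation}\label{eq:bracket}
[u]_\infty\le C\|u\|_\E .
\end{equation}
Equation \eqref{eq:BC} reads $\B u=Q(u,u)$, where $Q(u,v)=(ku_tv_t+s\nabla u\cdot\nabla v)_{tt}$.

\begin{lemma}\label{lem:Q}
Let $p>(n+2)/4$. Then $\|1_{(0,T)}Q(u,v)\|_\Lb\le C[u]_T[v]_T$ for all $u,v\in\E$, with $C$ independent of $T\in(0,\infty]$.
\end{lemma}

\begin{proof}
By Leibniz' rule, $Q(u,v)$ is a linear combination of the following products and those with $u$ and $v$ interchanged:
\[
\begin{array}{c|cccc}
&u_t\,v_{ttt}&u_{tt}\,v_{tt}&\nabla u\cdot\nabla v_{tt}&\nabla u_t\cdot\nabla v_t\\ \hline
(\sigma,\tau)&(4-2/p,\,0)&(2-2/p,\,2)&(3,\,1)&(3-2/p,\,3)
\end{array}
\]
In each column, $|u|_0$ controls the first factor in $W^\sigma$ and $|v|_1$ controls the second in $W^\tau$. Moreover $\sigma+\tau\ge4-2/p>n/p$. So \eqref{eq:prod} gives
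\[
\|Q(u,v)\|_{W^0}\le C\big(|u|_0|v|_1+|u|_1|v|_0\big)\qquad\text{for almost every }t.
\]
Multiply by $\e^{\omega t}$ and take the norm in $L_p(0,T)$.

Leibniz' rule is clear for functions that are smooth in $t$ with values in $W^4$, and these are dense in $\E$ by mollification. It extends to $\E$ by the estimate just proved and the bound $\|ku_tv_t+s\nabla u\cdot\nabla v\|_{W^0}\le C|u|_0|v|_0$, which also follows from \eqref{eq:prod}.
\end{proof}

\begin{theorem}[Global well-posedness]\label{thm:main}
Let $p\in(1,\infty)$ satisfy $p>(n+2)/4$ and $p\ne3/2$, and let $0<\omega<\omega_D$. There is $\rho>0$ such that, for all data $\delta\in\Db$ with $\|\delta\|_\Db<\rho$, problem \eqref{eq:BC}, \eqref{eq:D} has exactly one solution $u\in\E$, that is, with
\[
\e^{\omega t}u\in W^3_p(\R_+;L_p(\Omega))\cap W^1_p(\R_+;W^4_p(\Omega)).
\]
The map $\delta\mapsto u$ is analytic, and $\|u\|_\E\le C\|\delta\|_\Db$. Conversely, the data of any solution in $\E$ satisfy \eqref{eq:reg} and \eqref{eq:comp}.
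\end{theorem}

\begin{proof}
\emph{Step 1: Existence and dependence on the data.} By Proposition \ref{prop:lin}, Lemma \ref{lem:Q} and \eqref{eq:bracket},
\[
\Phi\colon\E\to\Lb\times\Db,\qquad \Phi(u)=\big(\B u-Q(u,u),\ \tr u\big),
\]
is a continuous polynomial, and $\Phi'(0)=(\B,\tr)$ is an isomorphism. By Section \ref{ssec:ift}, $u=\Phi^{-1}(0,\delta)$ is defined for small $\delta$, is analytic in $\delta$, and satisfies $\|u\|_\E\le C\|\delta\|_\Db$. The converse statement is the inclusion $\tr\E\subset\Db$.

\emph{Step 2: Uniqueness.} Let $u+z\in\E$ be any solution with the same data. Then $\tr z=0$ and $\B z=Q(2u+z,z)$. By the last assertion of Proposition \ref{prop:lin}, $z$ agrees on $(0,T)$ with $(\B,\tr)^{-1}(1_{(0,T)}\B z,0)$. Hence \eqref{eq:bracket} and Lemma \ref{lem:Q} give
\[
[z]_T\le C\|1_{(0,T)}\B z\|_\Lb\le K\big(2[u]_\infty+[z]_T\big)[z]_T ,
\]
with $K$ independent of $T$, $u$ and $z$. Decrease $\rho$ so that $4K[u]_\infty\le1$. Then $[z]_T\le2K[z]_T^2$, so $[z]_T$ never lies in the interval $(0,1/(2K))$. It is continuous in $T$ and vanishes at $T=0$. Therefore $z=0$.
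\end{proof}

\begin{theorem}[Exponential stability]\label{thm:decay}
The solution in Theorem \ref{thm:main} satisfies
\[
\|u(t)\|_{W^4}+\|u_t(t)\|_{W^{4-2/p}}+\|u_{tt}(t)\|_{W^{2-2/p}}\le C\|\delta\|_\Db\,\e^{-\omega t},\qquad t\ge0 .
\]
\end{theorem}

\begin{proof}
Combine \eqref{eq:bracket} with $\|u\|_\E\le C\|\delta\|_\Db$.
\end{proof}

\section{The Neumann boundary value problem}\label{sec:N}

Now let $\gamma=\partial_\nu$ and $\theta=1/2-1/(2p)$, and define $\Db$ and $\tr$ by the same formulas as before. Let $\bar\phi$ be the mean of $\phi$ over $\Omega$ and let $P\phi=\phi-\bar\phi$. With $\lambda_N$ the first positive Neumann eigenvalue of $-\Delta$, put
\begin{gather*}
\omega_N=\min\{a\lambda_N,\,b\lambda_N/2,\,c^2/b\},\qquad
\Db_0=\{\delta\in\Db:\bar u_0=\bar u_1=\bar u_2=0\}.
\end{gather*}
No condition is imposed on the means of $g$ and $h$. For $J=(0,T)$, the spaces $\E(J)$, $\Lb(J)$ and $\Db(J)$ are defined with $J$ in place of $\R_+$, and do not depend on $\omega$. A higher-order reflection at $t=T$, followed by a cut-off, extends their elements boundedly to $\R_+$ \cite[Lemma 2.5]{MeSc12}.

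\subsection{Maximal \texorpdfstring{$L_p$}{Lp}-regularity for the linearized equation}

\begin{proposition}\label{prop:linN}
Let $p\ne3$.
\begin{itemize}
\item[(i)] For $0<\omega<\omega_N$, the map $u\mapsto(\B u,\tr Pu)$ is an isomorphism $\E\to\Lb\times\Db_0$.
\item[(ii)] For bounded $J=(0,T)$, the map $(\B,\tr)$ is an isomorphism $\E(J)\to\Lb(J)\times\Db(J)$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\gamma P=\gamma$ and $\Delta P=\Delta$. Step 1 of the proof of Proposition \ref{prop:lin} applies unchanged, so both maps are bounded.

(i) We first work with functions of zero mean, and with $P\Delta$ in place of $\Delta$. This operator has the following three properties.
\begin{itemize}
\item The map $(P\Delta,\gamma)\colon PW^{2+m}\to PW^m\times W_\Gamma^{2\theta+m}$ is an isomorphism for $m=0,2$. Indeed, the problem $\Delta\phi=F+\beta$, $\gamma\phi=G$ is solvable for exactly one constant $\beta$, and $\phi$ is unique up to a constant.
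\item On $\{\phi\in PW^2:\gamma\phi=0\}$, it equals the Neumann Laplacian. So it generates an analytic semigroup on $PW^0$. The resolvent is compact and the constants have been removed, so the spectrum lies in $(-\infty,-\lambda_N]$.
\item For data as in Theorem \ref{thm:heat} with $F$ and $v_0$ of zero mean, the problem $v_t+\mu v-dP\Delta v=F$, $\gamma v=G$, $v(0)=v_0$ has a solution in $P\Hb$. Apply $P$ to the solution given by that theorem.
\end{itemize}
These are the only properties of $\Delta$ used in Lemmas \ref{lem:heat} and \ref{lem:wave} and in Steps 2 and 3 of Proposition \ref{prop:lin}. Those proofs therefore apply, with $\lambda_N$ in place of $\lambda_D$. The replacement turns $\B$ into $P\B$ and leaves $\gamma\Delta$ unchanged. So for $(f,\delta)\in\Lb\times\Db_0$ there is exactly one $v\in P\E$ with $P\B v=Pf$ and $\tr v=\delta$, and uniqueness also holds on each interval $(0,T)$.

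Write $u=v+m$ with $v=Pu$ and $m=\bar u\in\W^3(\R)$. Then $\B u=\B v-m'''$. What remains of $\B u=f$ is the scalar equation $m'''=\overline{\B v}-\bar f$, which has exactly one solution by \eqref{eq:I}.

(ii) Extend $f,g,h$ to $\R_+$ and apply (i) with the initial data $Pu_0,Pu_1,Pu_2$. Restrict the solution to $J$, and add the polynomial in $t$ of degree at most two that corrects the three initial means. This changes neither $\B u$ nor the boundary data, so the map is onto. If $\B u=0$ and $\tr u=0$ on $J$, then $Pu=0$ on $J$ by the uniqueness just noted. Then $\bar u'''=0$ with zero initial values, so $u=0$.
\end{proof}

\subsection{Local well-posedness and exponentially decaying solutions}

\begin{theorem}[Local well-posedness]\label{thm:localN}
Let $J=(0,T)$ be bounded, $p>(n+2)/4$ and $p\ne3$. There is $\rho>0$ such that, for all $\delta\in\Db(J)$ with $\|\delta\|_{\Db(J)}<\rho$, problem \eqref{eq:BC}, \eqref{eq:N} has exactly one solution $u\in\E(J)$. It depends analytically on $\delta$. Conversely, the data of any solution in $\E(J)$ belong to $\Db(J)$.
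\end{theorem}

\begin{proof}
Lemma \ref{lem:Q} and \eqref{eq:bracket} do not involve boundary conditions, and they hold on $J$ by extension. So the proof of Theorem \ref{thm:main} applies. Proposition \ref{prop:linN}(ii) supplies the isomorphism on $J$ and the linear uniqueness on each subinterval $(0,T')$.
\end{proof}

In \cite[Theorems 4.9 and 4.11]{BrMe16} it is asserted that small data, all five components of which have zero mean, give a solution in $P\E$. The nonlinearity does not preserve zero means, however, and the assertion holds only for $\delta=0$.

\begin{proposition}\label{prop:obstruction}
Let $p>(n+2)/4$, and let $u\in\E$ solve \eqref{eq:BC}, \eqref{eq:N} on $\R_+$ with $\int_\Gamma g\,dS=\int_\Gamma h\,dS=0$ for all $t$. Then
\[
\int_\Omega u_0\,dx=\int_0^\infty\!\!\int_\Omega\big(k(u_t)^2+s|\nabla u|^2\big)\,dx\,dt .
\]
In particular, $\bar u_0=0$ implies $u=0$.
\end{proposition}

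\begin{proof}
Let $m=\bar u$ and let $q$ be the mean of $k(u_t)^2+s|\nabla u|^2$. By \eqref{eq:prod} and \eqref{eq:bracket}, the functions $m$, $m'$ and $q$ decay exponentially. We have
\[
\B u=-u_{ttt}+\Delta\big((a+b)u_{tt}+c^2u_t-ab\Delta u_t-ac^2\Delta u\big).
\]
By the divergence theorem and the hypothesis on $g$ and $h$, the second term has zero mean. So \eqref{eq:BC} gives $(m'+q)''=0$. Decay forces $m'=-q$, and hence $m(0)=\int_0^\infty q\,dt$. If $m(0)=0$, then $u_t=0$ because $k>0$, and so $u=0$ because $u$ decays.
\end{proof}

For a small decaying solution, the three initial means cannot be prescribed. They are determined by the remaining data.

\begin{theorem}[Exponentially decaying solutions]\label{thm:globalN}
Let $p>(n+2)/4$, $p\ne3$ and $0<\omega<\omega_N$. There are $\rho>0$ and a neighborhood $V$ of $0$ in $\E$ with the following property. For every $\delta\in\Db_0$ with $\|\delta\|_\Db<\rho$, exactly one $u\in V$ solves \eqref{eq:BC} on $\R_+$ with
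\[
(\partial_\nu u,\partial_\nu\Delta u)=(g,h),\qquad (Pu,Pu_t,Pu_{tt})|_{t=0}=(u_0,u_1,u_2).
\]
This solution depends analytically on $\delta$ and satisfies the estimate of Theorem \ref{thm:decay}.
\end{theorem}

\begin{proof}
Apply Section \ref{ssec:ift} to the polynomial $u\mapsto(\B u-Q(u,u),\tr Pu)$ from $\E$ to $\Lb\times\Db_0$. It is continuous by Lemma \ref{lem:Q}, and its derivative at $0$ is an isomorphism by Proposition \ref{prop:linN}(i). The decay estimate follows from \eqref{eq:bracket}.
\end{proof}

\end{document}
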